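\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bH}{{\boldsymbol H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
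\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Var}{Var}

\title{Weak detection of a noise-dependent spike in the Wigner model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the detection of a rank-one spike in Wigner noise when the direction of the spike may depend on the noise. A parameter $\kappa\in[0,\infty]$ limits the dependence; for example, the spike may be selected from $e^{\kappa N}$ candidates after the noise is seen. For GOE noise we determine the limiting minimax error among all tests, for every signal-to-noise ratio (SNR) and every $\kappa$. It is given by a convex problem for the Krein spectral shift function, and it is approached by tests that use a linear spectral statistic and the largest eigenvalue. As $\kappa$ grows, the threshold for reliable detection moves along an explicit curve from the BBP value $1$ to $16$. When the dependence is unrestricted, the trace is a minimax statistic up to SNR $\pi^2$, and a spike of that strength can be added with a vanishing change, in total variation, of the traceless part of the matrix. For smooth non-Gaussian noise with Fisher information $F$, the threshold under unrestricted dependence is $16/F$.
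\end{abstract}

\section{Introduction}\label{sec:intro}

A basic task in high-dimensional statistics is to decide whether a data matrix contains a signal. The standard model for a symmetric matrix is the spiked Wigner matrix
\begin{equation}\label{eq:model}
 M=\sqrt\lambda\,\bx\bx^T+H,
\end{equation}
where $\bx\in\R^N$ is a unit vector, $H$ is a Wigner matrix with spectrum asymptotically $[-2,2]$, and $\lambda$ is the signal-to-noise ratio (SNR). If $\bx$ is independent of $H$, the largest eigenvalue leaves $[-2,2]$ when $\lambda>1$ and does not when $\lambda<1$ \cite{FP,BN}. This is the Wigner version of the transition of Baik, Ben Arous, and P\'ech\'e \cite{BBP}.

For $\lambda<1$, Montanari, Reichman, and Zeitouni \cite{MRZ} showed that the eigenvalues do not allow reliable detection in Gaussian noise. Perry, Wein, Bandeira, and Moitra \cite{PWBM} treated general priors, and showed that an entrywise transformation lowers the spectral threshold to $1/F$ if the noise has Fisher information $F$. Below the threshold one asks for weak detection, that is, for the smallest sum of the Type-I and Type-II errors. Its value was obtained from the limit of the likelihood ratio in \cite{BL,JO,EKJ}, following the work of Onatski, Moreira, and Hallin \cite{OMH} on covariance matrices.

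Chung and Lee \cite{CL} proved that one linear spectral statistic (LSS) reaches this value for every spike at once. For GOE noise and SNR $\omega<1$ its error tends to
\begin{equation}\label{eq:CL}
 \erfc\Big(\tfrac14\sqrt{-\log(1-\omega)}\Big).
\end{equation}
The likelihood ratio for non-Gaussian noise was later analyzed by Chung, Lee, and Lee \cite{CLL} and by Choo, Han, and Lee \cite{CHL1}, and an efficient test that matches it is given in \cite{CHL2}. Optimality of the LSS among efficient tests is studied in \cite{MW,NW}.

These results remove many assumptions on the spike and on the noise, but all of them assume that the two are independent. That assumption fails if the perturbation is computed from the matrix it perturbs, if it is selected after the noise is inspected, or if it is placed by someone who wants it to go unnoticed. In this paper we drop it. We allow any joint law of $(H,\bx)$ in which $\bx$ carries at most $\kappa N$ nats of information about $H$, in the sense of Definition \ref{defn:spike}. Thus $\kappa=0$ is the independent model, and $\kappa=\infty$ is no restriction at all. For GOE noise our results are the following.

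\begin{itemize}
\item Optimality: For every SNR and every $\kappa$ we find the limit of the minimax error among all tests. An LSS combined with the largest eigenvalue comes arbitrarily close to it. At $\kappa=0$ the formula reduces to \eqref{eq:CL}.
\item Threshold: Reliable detection and weak recovery have a common explicit threshold in $\sqrt\lambda$. It equals $1+(6\kappa)^{1/3}(1+o(1))$ for small $\kappa$ and increases to $4$. A weak dependence therefore has a large effect.
\item Stability: Dependence of order $o(N)$ does not change the minimax error.
\item Unrestricted dependence: There are three regimes. For $\lambda\le\pi^2$ the trace test is minimax, and the spike can be made invisible in the rest of the matrix. For $\pi^2<\lambda<16$ the minimax test is an explicit nonlinear LSS. For $\lambda>16$ the largest eigenvalue detects the spike.
\end{itemize}

For non-Gaussian noise it is not clear in advance that a transformation still helps, since the spike may now be correlated with any function of the entries. We prove that it does, by the same factor as in the independent model.

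\begin{itemize}
\item Entrywise transformation: For smooth noise with Fisher information $F$ and unrestricted dependence, the threshold for reliable detection is $\lambda=16/F$.
\end{itemize}

In the non-Gaussian case we determine the threshold only, and not the exact error below it.

The main mathematical step is the lower bound. Interlacing restricts the way in which a rank-one perturbation can displace the eigenvalues, and this leads to a convex set of displacement profiles. We show that there is no other obstruction. Every regular profile is produced by a Gaussian spike whose covariance is a function of $H$, and the whole matrix $M$, eigenvectors included, then carries no information beyond one LSS. The proof compares two explicit joint densities of $(M,\bx)$ and needs no asymptotics of spherical integrals.

Several ingredients are classical. The displacement profile is the spectral shift function of Krein \cite{Krein,AD}. The information needed to produce a profile is the large deviation rate of the spectral measure found by Gamboa and Rouault \cite{GR}; see also \cite{GNR,NR}. The idea of a least favorable alternative goes back to Huber \cite{Huber}, and our measure of dependence comes from adaptive data analysis and information leakage \cite{Dwork,IWK}. The closest constructions we know are the spectral plantings of \cite{BKW,BBKMW}. They place a structured vector in an extreme eigenspace of a GOE matrix to give evidence of computational hardness, whereas our statements are statistical and unconditional. A different adversary, who makes monotone changes in a block model, is studied in \cite{MPW}.

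Section \ref{sec:prelim} defines the model and the shift function, and Section \ref{sec:main} states the main results. Section \ref{sec:free} gives the explicit test for unrestricted dependence. Section \ref{sec:trans} treats non-Gaussian noise, and Section \ref{sec:ex} contains examples. The limit theorem behind the lower bound and the proofs of the main results are in Section \ref{sec:limit}. Section \ref{sec:conclusion} lists open problems. Two explicit computations and the non-Gaussian estimates are left to the appendices.

\subsubsection*{Notational remarks}

We write $X=O_P(a_N)$ if $X/a_N$ is tight, and $X=o_P(1)$ if $X\to0$ in probability. The operator norm is $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\circ$ is the entrywise product. Constants $C,c>0$ do not depend on $N$. We set $\erfc(\infty)=0$ and $\inf\emptyset=\infty$. A sequence $\p_N$ is contiguous to $\Q_N$ if $\Q_N(B_N)\to0$ implies $\p_N(B_N)\to0$.

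\section{Preliminaries}\label{sec:prelim}

\begin{defn}[Wigner matrix]
A real symmetric $N\times N$ matrix $H$ is a Wigner matrix if the variables $\sqrt NH_{ij}$, $i\le j$, are independent and centered, with one fixed law off the diagonal and one on it. Both laws have finite moments of all orders, and the first has variance $1$. The GOE is the Wigner matrix with density proportional to $\exp(-N\Tr H^2/4)$.
\end{defn}

\begin{defn}[Noise-dependent spike]\label{defn:spike}
For $\kappa\in[0,\infty)$, let $\cA_N(\kappa)$ be the set of joint laws of the noise $H$ and a unit vector $\bx$ such that
\[
 \mathrm{Law}(H,\bx)\le e^{\kappa N}\,\mathrm{Law}(H)\otimes\nu
\]
for some probability measure $\nu$ on the sphere. Let $\cA_N(\infty)$ be the set of all joint laws. The law of $H$ is the same in every case.
\end{defn}

For instance, any rule that looks at $H$ and picks $\bx$ from a fixed list of at most $e^{\kappa N}$ vectors belongs to $\cA_N(\kappa)$. We test
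\[
 \bH_0: M=H\qquad\text{against}\qquad \bH_1: M=H+\theta\bx\bx^T,\quad \theta=\sqrt\omega>0 .
\]
A test is a function $T(M)\in[0,1]$, the probability of rejecting $\bH_0$. The minimax error is
\[
 \err_N(\omega,\kappa)=\inf_T\Big\{\E\,T(H)+\sup_{\cA_N(\kappa)}\E\big[1-T(H+\theta\bx\bx^T)\big]\Big\}.
\]

Let $\rho$ be the semicircle law. With $t=2\cos\varphi$, $\varphi\in[0,\pi]$, we have $\dd\rho=\frac2\pi\sin^2\varphi\,\dd\varphi$. Put
\[
 L_A(f)=\Tr f(A)-N\int f\,\dd\rho,\qquad \tau_\ell(f)=\frac1\pi\int_0^\pi f(2\cos\varphi)\cos\ell\varphi\,\dd\varphi .
\]
Besides the semicircle law, we use two facts about a Wigner matrix $H$.
\begin{enumerate}[({W}1)]
\item $\|H\|\to2$ in probability \cite{BYin}.
\item If $f$ is analytic near $[-2,2]$, then $L_H(f)=O_P(1)$. For the GOE, $L_H(f)$ converges to a Gaussian variable with variance $2\sum_{\ell\ge1}\ell\tau_\ell(f)^2$ \cite{BYao}.
\end{enumerate}
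Tightness in (W2) also holds for a zero diagonal, because adding an independent $\mathcal N(0,1/N)$ diagonal changes $L_H(f)$ by $O_P(1)$.

For a compactly supported probability measure $\mu$, let $s_\mu(z)=\int(t-z)^{-1}\mu(\dd t)$. There is a unique function $\xi_\mu:\R\to[0,1]$, the \emph{shift function}, such that
\begin{equation}\label{eq:xi}
 1+\theta s_\mu(z)=\exp\int\frac{\xi_\mu(t)}{t-z}\,\dd t ;
\end{equation}
see \cite{AD}. It is the boundary argument of $1+\theta s_\mu$ divided by $\pi$, and it vanishes outside $[\min\operatorname{supp}\mu,\ \max\operatorname{supp}\mu+\theta]$. Expanding at infinity shows that $\int\xi_\mu=\theta$, and that each moment of $\xi_\mu$ is a polynomial in the moments of $\mu$. So $\mu\mapsto\xi_\mu\,\dd t$ is weakly continuous on measures with a common compact support.

Let $\mu_{A,\bx}$ be the spectral measure of a symmetric matrix $A$ at $\bx$, let $s_{A,\bx}$ be its Stieltjes transform, and let $A'=A+\theta\bx\bx^T$. Then $\det(A'-z)/\det(A-z)=1+\theta s_{A,\bx}(z)$. Hence the shift function of $\mu_{A,\bx}$ is the indicator of the union of the intervals between corresponding eigenvalues of $A$ and $A'$, and
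\begin{equation}\label{eq:krein}
 \Tr f(A')-\Tr f(A)=\int f'(t)\,\xi_{\mu_{A,\bx}}(t)\,\dd t .
\end{equation}

A \emph{profile} is a measurable function $\eta:[0,\pi]\to[0,\pi]$. It corresponds to the function $\xi(2\cos\varphi)=\eta(\varphi)/\pi$ on $[-2,2]$. Its sine coefficients are $c_\ell(\eta)=\frac2\pi\int_0^\pi\eta\sin\ell\varphi\,\dd\varphi$, and for a polynomial $f$,
\begin{equation}\label{eq:pair}
 \int f'\xi=\sum_{\ell\ge1}\ell\,\tau_\ell(f)\,c_\ell(\eta),\qquad\text{in particular}\quad\int\xi=c_1(\eta).
\end{equation}
We define the \emph{energy} and the \emph{information cost} of a profile by
\begin{equation}\label{eq:EI}
 \cE(\eta)=\sum_{\ell\ge1}\ell\,c_\ell(\eta)^2,\qquad
 \cI(\eta)=-\frac{c_2(\eta)}4-\frac12\int\log\frac{\sin\eta(\varphi)}{\theta\sin\varphi}\,\dd\rho .
\end{equation}

Suppose that $\mu$ and $\xi_\mu$ are both supported in $[-2,2]$, and let $\eta_\mu$ be the profile of $\xi_\mu$. For $|w|<1$ we have $(w+w^{-1}-2\cos\varphi)^{-1}=\sum_{\ell\geq1} w^\ell\sin\ell\varphi/\sin\varphi$, so \eqref{eq:xi} becomes
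\begin{equation}\label{eq:disk}
 1+\theta s_\mu(w+w^{-1})=\exp\Big(-\sum_{\ell\ge1}c_\ell w^\ell\Big),\qquad c_\ell=c_\ell(\eta_\mu).
\end{equation}
Let $w\to e^{-\ii\varphi}$ and take imaginary parts. The absolutely continuous part of $\mu$ then has density $\exp(-\sum c_\ell\cos\ell\varphi)\sin\eta_\mu/(\theta\sin\varphi)$ with respect to $\rho$. Since $\int\cos\ell\varphi\,\dd\rho$ is $-\frac12$ for $\ell=2$ and $0$ for all other $\ell\ge1$, we get
\begin{equation}\label{eq:KL}
 \cI(\eta_\mu)=\frac12\mathrm{KL}(\rho\,\|\,\mu)=\sup_{u}\Big\{\frac12\int\log u\,\dd\rho-\frac12\log\int u\,\dd\mu\Big\}.
\end{equation}
The last equality is the Donsker--Varadhan formula, and $u$ ranges over positive continuous functions.

\section{Main Results}\label{sec:main}

In this section and the next, $H$ is a GOE matrix. We write $\mu_1$ for the largest eigenvalue of $M$ and $\bv_1$ for a corresponding unit eigenvector. Define
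\[
 \cK(\theta,\kappa)=\{\eta:\ c_1(\eta)=\theta,\ \cI(\eta)\le\kappa\},\qquad
 \cE_*(\theta,\kappa)=\inf_{\eta\in\cK(\theta,\kappa)}\cE(\eta).
\]
The function $-\log\sin$ is nonnegative and convex. So $\cK(\theta,\kappa)$ is convex and, by Fatou's lemma, closed in $L^2[0,\pi]$. Being bounded, it is weakly compact.

\begin{thm}\label{thm:main}
For every $\omega>0$ and $\kappa\in[0,\infty]$,
\[
 \lim_{N\to\infty}\err_N(\omega,\kappa)=\erfc\Big(\frac14\sqrt{\cE_*(\sqrt\omega,\kappa)}\Big).
\]
For each $\epsilon>0$ there is a test that comes within $\epsilon$ of this limit and rejects $\bH_0$ exactly when $\mu_1$ or $L_M(f)$ exceeds a constant, where $f$ is a fixed polynomial.
\end{thm}

The threshold for reliable detection is described by the function
\begin{equation}\label{eq:kc}
 \kappa_c(\theta)=\begin{cases}
 0 & \text{if } \theta\le1,\\[2pt]
 \frac14(\theta-1)(\theta-3)+\frac12\log\theta & \text{if } 1\le\theta\le3,\\[2pt]
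 \frac12\log\frac{\theta}{4-\theta} & \text{if } 3\le\theta<4,\\[2pt]
 \infty & \text{if } \theta\ge4 .
 \end{cases}
\end{equation}

\begin{thm}\label{thm:threshold}
\begin{enumerate}[(i)]
\item If $\kappa<\kappa_c(\theta)$ or $\theta>4$, there is $\delta>0$ such that $\mu_1>2+\delta$ and $\ip{\bv_1}{\bx}^2>\delta$ with probability tending to one, uniformly over $\cA_N(\kappa)$.
\item If $\kappa>\kappa_c(\theta)$ or $\theta<1$, there are laws in $\cA_N(\kappa)$ under which $M$ is contiguous to the GOE, and under which $\ip{\widehat\bx}{\bx}\to0$ in probability for every unit vector $\widehat\bx=\widehat\bx(M)$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section \ref{sec:limit}. The curve \eqref{eq:kc} comes from the next lemma, which is proved in Appendix \ref{app:compute}.

\begin{lem}\label{lem:kc}
Let $0<\theta<4$. Among profiles with $c_1=\theta$, the cost $\cI$ has a unique minimizer, and its minimum is $\kappa_c(\theta)$. For $\theta<1$ the minimizer has $c_\ell=\theta^\ell/\ell$. For $\theta\ge1$ it has infinite energy.
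\end{lem}

The only profile with $c_1\ge4$ is $\eta\equiv\pi$, which has $c_1=4$ and $\cI=\cE=\infty$. So $\cK(\theta,\kappa)$ is empty exactly under the hypothesis of Theorem \ref{thm:threshold}(i).

\begin{rem}\label{rem:small}
For $\omega<1$, Lemma \ref{lem:kc} gives $\cE_*(\theta,0)=-\log(1-\omega)$, and we recover \eqref{eq:CL}. By weak compactness and the weak lower semicontinuity of $\cE$, we have $\cE_*(\theta,\kappa)\to\cE_*(\theta,0)$ as $\kappa\downarrow0$. Hence the limiting minimax error is unchanged if $\kappa=\kappa_N\to0$.
\end{rem}

\begin{rem}
On $[1,3]$, $\kappa_c(\theta)$ coincides with the gap between the annealed and quenched free energies of the spherical Sherrington--Kirkpatrick model at $\beta=\theta/2$ in the normalization of \cite{BL}. Near $\theta=1$ we have $\kappa_c(\theta)\sim(\theta-1)^3/6$.
\end{rem}

\section{Test for Unrestricted Dependence}\label{sec:free}

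For $\kappa=\infty$ the variational problem can be solved in closed form. Since $c_1=\theta$ is fixed, the energy is at least $\theta^2$, with equality for $\eta=\theta\sin\varphi$. This function is a profile exactly when $\theta\le\pi$. For larger $\theta$ the constraint $\eta\le\pi$ is active on an interval, and we have an obstacle problem.

If $\theta\le\pi$, set $b=0$. If $\pi<\theta<4$, let $b\in(0,2)$ be the solution of
\begin{equation}\label{eq:b}
 \theta=\frac\pi2(4-b^2)\,C_b,\qquad \frac1{C_b}=\int_b^2\sqrt{\frac{t^2-b^2}{4-t^2}}\,\dd t .
\end{equation}
Let $q(t)=\sqrt{(b^2-t^2)/(4-t^2)}$ for $|t|<b$, and $q(t)=0$ otherwise. Define
\begin{equation}\label{eq:fw}
 f_\omega(t)=t-\int_0^tq(y)\,\dd y,\qquad D_\omega=\theta-\int_{-b}^bq(t)\,\dd t .
\end{equation}
Because $0\le\xi\le1$ and $\int\xi=\theta$, formula \eqref{eq:krein} gives
\begin{equation}\label{eq:det}
 \Tr f_\omega(A+\theta\bx\bx^T)-\Tr f_\omega(A)\ge D_\omega
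\end{equation}
for \emph{every} symmetric matrix $A$ and every unit vector $\bx$. This suggests Algorithm \ref{alg}.

\begin{algorithm}[t]
\caption{Hypothesis test for unrestricted dependence}\label{alg}
\KwData{the matrix $M$, the SNR $\omega<16$}
$f_\omega, D_\omega\gets$ function and constant in \eqref{eq:fw}\;
\uIf{$\Tr f_\omega(M)\le D_\omega/2$}{{\bf Accept} $\bH_0$\;}
\Else{{\bf Reject} $\bH_0$\;}
\end{algorithm}

\begin{thm}\label{thm:free}
Equation \eqref{eq:b} has a unique solution for $\pi<\theta<4$, and
\[
 \cE_*(\theta,\infty)=\begin{cases}\omega & \text{if } \omega\le\pi^2,\\ 2\pi C_bD_\omega>\omega & \text{if } \pi^2<\omega<16,\\ \infty&\text{if }\omega\ge16.\end{cases}
\]
For $\omega<16$, the worst-case error of Algorithm \ref{alg} over $\cA_N(\infty)$ converges to the minimax limit in Theorem \ref{thm:main}.
\end{thm}

The proof is in Appendix \ref{app:compute}. For $\omega\le\pi^2$ the algorithm compares $\Tr M$ with $\sqrt\omega/2$. In that range the spike can be removed from everything except the trace.

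\begin{cor}\label{cor:invisible}
Let $\omega\le\pi^2$. There are laws in $\cA_N(\infty)$ under which the total variation distance between the laws of $M-\frac{\Tr M}NI$ and $H-\frac{\Tr H}NI$ tends to zero.
\end{cor}

Note that the perturbation may have norm $\pi$, which exceeds the norm of the noise. We prove the corollary in Section \ref{sec:finish}.

\section{Test with Entrywise Transformation}\label{sec:trans}

We now let $H$ be a Wigner matrix of the following kind.

\begin{assump}\label{assump}
The off-diagonal and diagonal entries of $\sqrt NH$ have smooth, positive, even densities $g$ and $g_d$. The first three derivatives of $h=-g'/g$ are bounded, and so is the first derivative of $h_d=-g_d'/g_d$.
\end{assump}

Let $F=\int h^2g$ be the Fisher information. Following \cite{PWBM}, define the transformed matrix $\cS(M)$ by
\[
 \cS(M)_{ij}=\frac{h(\sqrt NM_{ij})}{\sqrt{FN}}\quad(i\ne j),\qquad \cS(M)_{ii}=0 .
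\]
Then $\cS(H)$ is a Wigner matrix.

\begin{thm}\label{thm:trans}
Suppose that Assumption \ref{assump} holds.
\begin{enumerate}[(i)]
\item If $\omega F>16$, then $\err_N(\omega,\infty)\to0$.
\item If $\omega F<16$, there are laws in $\cA_N(\infty)$ under which $M$ is contiguous to $H$, and under which $\ip{\widehat\bx}{\bx}\to0$ in probability for every unit vector $\widehat\bx(M)$. In particular $\liminf_N\err_N(\omega,\infty)>0$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:trans}. If it is known that $\|\bx\|_\infty\le N^{-1/3}$, the test in (i) uses only the largest eigenvalue of $\cS(M)$. To cover localized spikes we add a search over small principal submatrices, which does not run in polynomial time.

\section{Examples}\label{sec:ex}

The numbers below are evaluations of our formulas.

\subsection{Gaussian noise}

We have $\kappa_c(2)=\frac12\log2-\frac14\approx0.097$. So about $0.1$ nats of dependence per coordinate raise the threshold from $\omega=1$ to $\omega=4$. At $\kappa=\frac12\log3$ the threshold is $\omega=9$.

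Under unrestricted dependence the minimax error at $\omega=\pi^2$ is $\erfc(\pi/4)\approx0.267$. The choice $b=\sqrt2$ corresponds to $\omega\approx13.75$. There Algorithm \ref{alg} has error about $0.172$, and the trace test has error about $0.190$. As $\omega\uparrow16$, the error of the trace test tends to $\erfc(1)\approx0.157$, while the minimax error tends to zero.

\subsection{Non-Gaussian noise}

The density $g(x)=g_d(x)=1/(2\cosh(\pi x/2))$ used in \cite{CL} satisfies Assumption \ref{assump}, with $h(x)=\frac\pi2\tanh\frac{\pi x}2$ and $F=\pi^2/8$. Transformed PCA detects an independent spike above $8/\pi^2\approx0.81$. For an unrestricted spike the threshold is $128/\pi^2\approx12.97$.

\section{Limit Theorem for the Likelihood Ratio}\label{sec:limit}

For a positive function $u$ and a symmetric matrix $A$, let
\[
 k_u(\bx\,|\,A)=\big(\det u(A)\big)^{1/2}\,\ip{\bx}{u(A)\bx}^{-N/2}.
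\]
This is the density of $Z/\|Z\|$, for $Z\sim\mathcal N(0,u(A)^{-1})$, with respect to the uniform probability measure on the sphere. Our least favorable spikes have densities of this form.

\begin{defn}[Admissible polynomial]
A polynomial $P$ is admissible for $\theta$ if $P>0$ on $[-2,2]$, $\int P^{-1}\dd\rho=1$, and the Stieltjes transform $s$ of the measure $P^{-1}\rho$ satisfies $1+\theta s(2)>0$.
\end{defn}

Fix an admissible $P$. The function $1+\theta s$ is positive on $(-\infty,-2]\cup[2,\infty)$, so the shift function of $P^{-1}\rho$ is supported in $[-2,2]$. Call its profile $\eta_P$ and write $c_\ell=c_\ell(\eta_P)$. By \eqref{eq:KL}, $\cI(\eta_P)=\frac12\int\log P\,\dd\rho$. The boundary values of $s$ on $[-2,2]$ are continuous, and $\operatorname{Im}s(t+\ii0)=\sqrt{4-t^2}/(2P(t))$. So $1+\theta s$ has no zeros there either. Define
\begin{equation}\label{eq:Pt}
 \wt P(z)=P(z)\big(1+\theta s(z)\big)^2-\theta\big(1+\theta s(z)\big)\sqrt{z^2-4},
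\end{equation}
with $\sqrt{z^2-4}\sim z$ at infinity. On the upper side of $[-2,2]$ we have $\sqrt{z^2-4}=P(s-\bar s)$. Hence both boundary values of $\wt P$ equal $P|1+\theta s|^2>0$. It follows that $\wt P$ is entire, and since it has polynomial growth it is a polynomial. By \eqref{eq:disk},
\begin{equation}\label{eq:logratio}
 \tfrac12\log(P/\wt P)(2\cos\varphi)=\sum_{\ell\ge1}c_\ell\cos\ell\varphi .
\end{equation}
The function $\wt s=s/(1+\theta s)$ is bounded and analytic off $[-2,2]$, behaves like $-1/z$ at infinity, and has $\operatorname{Im}\wt s=\operatorname{Im}s/|1+\theta s|^2$. So it is the Stieltjes transform of the probability measure $\wt P^{-1}\rho$.

Choose $\delta>0$ such that $P$ and $\wt P$ are positive on $J=[-2-2\delta,2+2\delta]$. When we apply them to matrices, we first modify them outside $J$ so that they are smooth, positive, and equal to $1$ near infinity. We consider two laws of the pair $(M,\bx)$:
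\begin{align*}
 \p&:\quad H\text{ is GOE},\quad \bx\sim k_P(\cdot\,|\,H),\quad M=H+\theta\bx\bx^T;\\
 \Q&:\quad M\text{ is GOE},\quad \bx\sim k_{\wt P}(\cdot\,|\,M).
\end{align*}
Let $\Lambda(A)=L_A\big(\frac12\log(P/\wt P)\big)$. By (W2) and \eqref{eq:logratio}, under $\Q$ the variable $\Lambda(M)$ converges to a Gaussian variable $\Lambda$ with variance $\cE(\eta_P)/2$.

\begin{thm}\label{thm:LR}
The sequence $\p$ is contiguous to $\Q$. Moreover, suppose that $T_N(M)$ are tests and that $(T_N(M),\Lambda(M))\Rightarrow(T,\Lambda)$ under $\Q$ along a subsequence. Then along that subsequence
\[
 \E_\p T_N(M)\to\E[Te^\Lambda]/\E e^\Lambda .
\]
\end{thm}

The profiles $\eta_P$ suffice for the variational problem.

\begin{lem}\label{lem:approx}
Suppose that $\kappa>\kappa_c(\theta)$. Then $\cE_*(\theta,\kappa)<\infty$, and for every $\epsilon>0$ there is an admissible $P$ with $\cI(\eta_P)<\kappa$ and $\cE(\eta_P)<\cE_*(\theta,\kappa)+\epsilon$.
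\end{lem}

The next lemma shows that no law in $\cA_N(\kappa)$ can do better than the profiles in $\cK(\theta,\kappa)$.

\begin{lem}\label{lem:upper}
Let $f$ be a polynomial and $a\in\R$. Suppose that $\sum_\ell\ell\tau_\ell(f)c_\ell(\eta)>a$ for all $\eta\in\cK(\theta,\kappa)$. Then there is $\delta>0$ such that, for GOE noise, the event
\[
 \big\{\mu_1\le2+\delta\ \text{ and }\ \Tr f(M)-\Tr f(H)\le a\big\}
\]
has probability tending to zero, uniformly over $\cA_N(\kappa)$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:LR}}

For a symmetric matrix $A$ and a unit vector $\bx$, put $A'=A+\theta\bx\bx^T$ and
\begin{equation}\label{eq:Xi}
 \Xi(A,\bx)=\frac{N\theta}2\ip{\bx}{A\bx}+\frac{N\theta^2}4+\log k_P(\bx\,|\,A)-\log k_{\wt P}(\bx\,|\,A').
\end{equation}
For fixed $\bx$ the map $H\mapsto M$ is a translation, and $\Tr M^2-\Tr H^2=2\theta\ip{\bx}{H\bx}+\theta^2$. Therefore
\begin{equation}\label{eq:RN}
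 \frac{\dd\p}{\dd\Q}=\exp\Xi(H,\bx),\qquad H=M-\theta\bx\bx^T .
\end{equation}
The terms in \eqref{eq:Xi} have size $N$ and fluctuate at scale $\sqrt N$. We show that both orders cancel.

Let $d=\max(\deg P,\deg\wt P,1)$ and $m(A,\bx)=(\ip{\bx}{A^k\bx})_{k=1}^d$. Let $m^*$ and $\wt m^*$ be the vectors of the first $d$ moments of $P^{-1}\rho$ and $\wt P^{-1}\rho$.

\begin{lem}\label{lem:G}
There is a function $G$, smooth near $\wt m^*$ and independent of $N$, with $G(\wt m^*)=0$ and $\nabla G(\wt m^*)=0$, such that
\begin{equation}\label{eq:XiG}
 \Xi(A,\bx)=\Lambda(A')+N\,G\big(m(A',\bx)\big)+\tfrac12\big(\Tr\log P(A)-\Tr\log P(A')\big)
\end{equation}
whenever the spectra of $A$ and $A'$ lie in $J$.
\end{lem}

\begin{proof}
The Sherman--Morrison formula gives $s_{A,\bx}=s_{A',\bx}/(1-\theta s_{A',\bx})$. Expanding at infinity, we see that $m=m(A,\bx)$ and $\wt m=m(A',\bx)$ are related by a fixed polynomial bijection with polynomial inverse. Since $s=\wt s/(1-\theta\wt s)$, this bijection matches $m^*$ with $\wt m^*$. For a polynomial $Q=\sum q_kt^k$, write $Q[m]=\sum q_km_k$ with $m_0=1$. As $m_1=\wt m_1-\theta$, identity \eqref{eq:XiG} holds with
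\[
 G(\wt m)=\frac\theta2\wt m_1-\frac{\theta^2}4+\frac12\int\log\frac P{\wt P}\,\dd\rho-\frac12\log P[m]+\frac12\log\wt P[\wt m].
\]

At $\wt m^*$ we have $P[m^*]=\wt P[\wt m^*]=1$. By \eqref{eq:logratio}, the term with the integral equals $-c_2/2$. The coefficient of $z^{-2}$ in the identity $1-\theta\wt s=\exp(\sum c_\ell w^\ell)$, where $w=z^{-1}+O(z^{-3})$, gives $\theta\wt m_1^*=c_2+\theta^2/2$. Hence $G(\wt m^*)=0$.

Now vary $\wt m$ at $\wt m^*$, and denote first variations by a dot, so that $\dot{\wt m}_0=0$. As formal series in $1/z$, we have $\dot s=(1+\theta s)^2\,\dot{\wt s}$. The variation of $P[m]$ is the coefficient of $z^{-1}$ in $-P\dot s=-P(1+\theta s)^2\,\dot{\wt s}$. It therefore equals $Q[\dot{\wt m}]$, where $Q$ is the polynomial part of $P(1+\theta s)^2$ at infinity. Since $(1+\theta s)\sqrt{z^2-4}=z-\theta+O(1/z)$, formula \eqref{eq:Pt} shows that $Q=\wt P+\theta z-\theta^2$. Thus
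\[
 \dot G=\tfrac\theta2\dot{\wt m}_1-\tfrac12\big(\wt P[\dot{\wt m}]+\theta\dot{\wt m}_1\big)+\tfrac12\wt P[\dot{\wt m}]=0 .\qedhere
\]
\end{proof}

We state the next lemma for general Wigner matrices, since it is used again in Appendix \ref{app:trans}.

\begin{lem}\label{lem:tight}
Let $A$ be a Wigner matrix and $\bx\sim k_P(\cdot\,|\,A)$. With probability tending to one, the spectra of $A$ and $A'$ lie in $[-2-\delta,2+\delta]$. Moreover $\Xi(A,\bx)=O_P(1)$.
\end{lem}

\begin{proof}
Let $\lambda_i$ be the eigenvalues of $A$. With standard Gaussian variables $g_i$ independent of $A$,
\begin{equation}\label{eq:rep}
 \ip{\bx}{u(A)\bx}=\frac{\sum_iu(\lambda_i)g_i^2/P(\lambda_i)}{\sum_ig_i^2/P(\lambda_i)} .
\end{equation}
If $u$ is analytic near $[-2,2]$, then (W1), (W2) and Chebyshev's inequality show that this equals $\int uP^{-1}\dd\rho+O_P(N^{-1/2})$. In particular $1+\theta s_{A,\bx}(2+\delta)\to1+\theta s(2+\delta)>0$. The function $s_{A,\bx}$ is increasing to the right of the spectrum of $A$. So $\det(A'-z)\ne0$ for all $z\ge2+\delta$ with probability tending to one. Together with (W1) and $A'\succeq A$, this proves the first claim.

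We also get $m(A,\bx)-m^*=O_P(N^{-1/2})$, hence $m(A',\bx)-\wt m^*=O_P(N^{-1/2})$, and so $NG(m(A',\bx))=O_P(1)$. By \eqref{eq:krein}, the last term of \eqref{eq:XiG} and the difference $\Lambda(A')-\Lambda(A)$ are bounded. Finally, $\Lambda(A)=O_P(1)$ by (W2).
\end{proof}

We can now prove Theorem \ref{thm:LR}. By \eqref{eq:RN} and Lemma \ref{lem:tight},
\[
 \E_\Q\big[e^\Xi\mathbf 1(\Xi>K)\big]=\p(\Xi>K)
\]
is small for large $K$, uniformly in $N$. So $e^\Xi$ is uniformly integrable under $\Q$, and $\p$ is contiguous to $\Q$.

We next work under $\Q$, where \eqref{eq:rep} holds with $(M,\wt P)$ in place of $(A,P)$. We have $\det(H-z)/\det(M-z)=1-\theta s_{M,\bx}(z)$. At $z=-2-\delta$ this tends to $1/(1+\theta s(z))>0$, and it is larger for $z<-2-\delta$. Since also $H\preceq M$, both spectra lie in $J$ with probability tending to one, and \eqref{eq:XiG} applies.

The moments of $\mu_{M,\bx}$ converge in probability to those of $\wt P^{-1}\rho$. Hence $\mu_{H,\bx}\to P^{-1}\rho$ weakly in probability. By \eqref{eq:krein} and the continuity of the shift function, the last term of \eqref{eq:XiG} converges in probability to a constant.

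Let $Y_N=\sqrt N\,(m(M,\bx)-\wt m^*)$. Apply the Lyapunov central limit theorem to the sums in \eqref{eq:rep}, conditionally on $M$. By (W2), their conditional means differ from $N$ times the corresponding integrals by $O_P(1)$. By the delta method, the conditional law of $Y_N$ given $M$ converges in probability to a fixed Gaussian law. Also
\[
 NG(m(M,\bx))=\tfrac12\ip{Y_N}{\nabla^2G(\wt m^*)Y_N}+o_P(1).
\]
It follows that $(T_N,\Xi)\Rightarrow(T,\Lambda+\Psi)$, where $\Psi$ is independent of $(T,\Lambda)$. By uniform integrability,
\[
 \E_\p T_N\to\E[Te^\Lambda]\,\E e^\Psi\qquad\text{and}\qquad 1=\E e^\Lambda\,\E e^\Psi .
\]
This proves the theorem. \qed

\subsection{Proof of Lemma \ref{lem:approx}}

The hypothesis implies $\theta<4$. Call a profile \emph{interior} if $c_1=\theta$ and $\epsilon_0\sin\varphi\le\eta\le\pi-\epsilon_0$ for some $\epsilon_0>0$. An interior profile satisfies $\sin\eta\ge c\sin\varphi$, so its cost is finite. The constant $\pi\theta/4$ is interior. A strict convex combination of an interior profile and any profile with $c_1=\theta$ is interior.

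\emph{Step 1: smoothing.} For an interior $\eta$ and $r<1$, let
\[
 \eta_r=\sum_{\ell\ge1}r^\ell c_\ell(\eta)\sin\ell\varphi+(1-r)\theta\sin\varphi .
\]
The sum is the Poisson integral of the odd extension of $\eta$. On $[0,\pi]$ this operation has a nonnegative kernel of mass at most one, and it maps $\sin\varphi$ to $r\sin\varphi$. So $\eta_r$ is interior for $r$ near $1$, with a uniform constant. Clearly $\cE(\eta_r)\le\cE(\eta)$ and $\cE(\eta_r)<\infty$. By dominated convergence, $\cI(\eta_r)\to\cI(\eta)$ as $r\uparrow1$.

\emph{Step 2: moving to the interior.} Mix the minimizer of Lemma \ref{lem:kc} with a small amount of the constant profile, and smooth the result. This gives an interior $\eta_0$ with finite energy and $\cI(\eta_0)<\kappa$. In particular $\cE_*<\infty$. Take $\eta\in\cK(\theta,\kappa)$ with energy close to $\cE_*$, mix it with a small amount of $\eta_0$, and smooth again. By convexity of $\cE$ and $\cI$, we obtain an interior profile, still called $\eta$, whose coefficients $c_\ell$ decay geometrically and which satisfies $\cI(\eta)<\kappa$ and $\cE(\eta)<\cE_*+\epsilon$.

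\emph{Step 3: realizing the profile.} The function $\Phi(w)=\exp(-\sum c_\ell w^\ell)$ is analytic and nonzero near the closed unit disk. Write $\Phi=1-\theta\sum_{\ell\ge1}a_\ell w^\ell$, so that $a_1=1$, and set
\[
 \psi(2\cos\varphi)=\sum_{\ell\ge1}a_\ell\frac{\sin\ell\varphi}{\sin\varphi}=|\Phi(e^{-\ii\varphi})|\,\frac{\sin\eta(\varphi)}{\theta\sin\varphi}.
\]
Then $\psi$ is analytic near $[-2,2]$ and positive on it. The polynomials $\sin\ell\varphi/\sin\varphi$ are orthonormal for $\rho$, and the $\ell$-th one, multiplied by $\rho$, has Stieltjes transform $-w^\ell$. So $\psi\rho$ is a probability measure with $1+\theta s_{\psi\rho}=\Phi$, and its profile is $\eta$.

Choose real polynomials $P_n$ that converge to $1/\psi$ uniformly on a complex neighborhood of $[-2,2]$, normalized so that $\int P_n^{-1}\dd\rho=1$. The coefficients $a_\ell$ of $1/P_n$ converge to those of $\psi$, with a uniform geometric bound. Hence the corresponding functions $\Phi_n$ converge to $\Phi$ uniformly near the closed disk. For large $n$, $P_n$ is therefore admissible, and $\cE(\eta_{P_n})\to\cE(\eta)$ by \eqref{eq:disk}. Finally, $\cI(\eta_{P_n})=\frac12\int\log P_n\,\dd\rho\to\cI(\eta)$ by \eqref{eq:KL}. \qed

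\subsection{Proof of Lemma \ref{lem:upper}}

Let $u_1,u_2,\dots$ be dense among the positive continuous functions on $[-3,3]$, and extend each by constants outside this interval. Put
\[
 J_j(\mu)=\frac12\int\log u_j\,\dd\rho-\frac12\log\int u_j\,\dd\mu .
\]
We claim that for some $n$ there is no probability measure $\mu$ such that
\begin{equation}\label{eq:bad}
 \mu\text{ and }\xi_\mu\text{ are supported in }[-2-\tfrac1n,2+\tfrac1n],\qquad
 \max_{j\le n}J_j(\mu)\le\kappa+\tfrac1n,\qquad \int f'\xi_\mu\le a .
\end{equation}
Otherwise, let $\mu$ be a weak limit point of such measures as $n\to\infty$. By continuity of the shift function, $\mu$ and $\xi_\mu$ are supported in $[-2,2]$ and $\int f'\xi_\mu\le a$. By \eqref{eq:KL}, $\cI(\eta_\mu)\le\kappa$. So $\eta_\mu\in\cK(\theta,\kappa)$, which contradicts the hypothesis by \eqref{eq:pair}.

Fix this $n$, and let $\delta=1/n$ and $\mu=\mu_{H,\bx}$. If $\|H\|\le2+\delta$ and $\mu_1\le2+\delta$, the support condition in \eqref{eq:bad} holds. The middle condition is void if $\kappa=\infty$. If $\kappa<\infty$, orthogonal invariance shows that $\E\,k_{u_j}(\bv\,|\,H)$ does not depend on the unit vector $\bv$, so it equals $1$. Hence $\E\,k_{u_j}(\bx\,|\,H)\le e^{\kappa N}$ for every law in $\cA_N(\kappa)$. By the semicircle law,
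\[
 N^{-1}\log k_{u_j}(\bx\,|\,H)=J_j(\mu)+o_P(1),
\]
with an error that depends only on $H$. Markov's inequality now gives the middle condition with probability tending to one, uniformly over $\cA_N(\kappa)$. When both conditions hold, the last condition in \eqref{eq:bad} must fail. By \eqref{eq:krein}, this is the assertion. \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:threshold} and Corollary \ref{cor:invisible}}\label{sec:finish}

\emph{Upper bounds.} If $\cK=\cK(\theta,\kappa)$ is empty, apply Lemma \ref{lem:upper} with $f=0$ and $a=0$. It gives $\mu_1>2+\delta$ with probability tending to one, so the error tends to zero. Since $\mu_1\le\|H\|+\theta\ip{\bv_1}{\bx}^2$, we also get Theorem \ref{thm:threshold}(i), after decreasing $\delta$.

Now let $\cK$ be nonempty. Let $\eta^L$ minimize $\sum_{\ell\le L}\ell c_\ell^2$ over $\cK$, and let $\cE_L\ge\theta^2$ be the minimum. These functionals are weakly continuous and increase to $\cE$, so $\cE_L\uparrow\cE_*$ by weak compactness. Take the polynomial $f$ defined by
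\[
 f(2\cos\varphi)=2\sum_{\ell\le L}c_\ell(\eta^L)\cos\ell\varphi .
\]
It has $\tau_\ell(f)=c_\ell(\eta^L)$ for $\ell\le L$. Since $\cK$ is convex, the optimality of $\eta^L$ gives $\sum\ell\tau_\ell(f)c_\ell(\eta)\ge\cE_L$ for all $\eta\in\cK$. By (W2), $L_H(f)\Rightarrow\mathcal N(m_f,2\cE_L)$ for some $m_f$.

Take $\delta$ from Lemma \ref{lem:upper} with $a=\cE_L-\epsilon$. Reject $\bH_0$ if $\mu_1>2+\delta$ or $L_M(f)>m_f+\cE_L/2$. If $Z\sim\mathcal N(0,2\cE_L)$, the worst-case error of this test is at most
\[
 \Pr(Z>\cE_L/2)+\Pr(Z\le-\cE_L/2+\epsilon)+o(1).
\]
As $\epsilon\to0$, the sum of the two probabilities tends to $\erfc(\sqrt{\cE_L}/4)$. Letting $L\to\infty$ proves the upper bound in Theorem \ref{thm:main}.

\emph{Lower bounds.} Let $\kappa>\kappa_c(\theta)$, and take $P$ from Lemma \ref{lem:approx}. If $\kappa<\infty$, we first adjust $\p$ so that it belongs to $\cA_N(\kappa)$. Under $\p$, by \eqref{eq:rep},
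\[
 N^{-1}\log k_P(\bx\,|\,H)\to\tfrac12\int\log P\,\dd\rho=\cI(\eta_P)<\kappa
\]
in probability. Whenever $k_P(\bx\,|\,H)>e^{\kappa N}/2$, replace $\bx$ by an independent uniform vector. This changes $\p$ by $o(1)$ in total variation. The new conditional density is at most $e^{\kappa N}/2+1$, which is at most $e^{\kappa N}$ for large $N$.

Let $T_N$ be any tests. Every subsequence has a further subsequence along which $(T_N,\Lambda(M))$ converges under $\Q$. By Theorem \ref{thm:LR}, along it the error against $\p$ tends to
\[
 \E\Big[T+(1-T)\frac{e^\Lambda}{\E e^\Lambda}\Big]\ge\E\min\Big(1,\frac{e^\Lambda}{\E e^\Lambda}\Big)=\erfc\Big(\frac14\sqrt{\cE(\eta_P)}\Big),
\]
because $\Lambda$ is Gaussian with variance $\cE(\eta_P)/2$. Letting $\epsilon\to0$ in Lemma \ref{lem:approx} gives the lower bound.

If $\theta<1$ and $\kappa=0$, use $P\equiv1$. It is admissible, it makes $\bx$ independent of $H$, and it has $c_\ell=\theta^\ell/\ell$. In all remaining cases $\cE_*=\infty$ by Lemma \ref{lem:kc} and the remark after it, and there is nothing to prove. This completes the proof of Theorem \ref{thm:main}.

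Contiguity in Theorem \ref{thm:threshold}(ii) follows from Theorem \ref{thm:LR}. Under $\Q$, given $M$, the spike is a normalized Gaussian vector whose covariance is bounded above and below. So $\ip{\widehat\bx}{\bx}=O_P(N^{-1/2})$ under $\Q$. By contiguity it tends to zero under $\p$.

\emph{Proof of Corollary \ref{cor:invisible}.} For $\theta\le\pi$ we have $\cE_*(\theta,\infty)=\theta^2$. So there is an admissible $P$ with $\cE(\eta_P)<\theta^2+\epsilon$. Let $X=\frac\theta2\Tr M$, which is the $\ell=1$ term of $\Lambda(M)$. Under $\Q$, the pair $(X,\Lambda(M)-X)$ converges to independent Gaussian variables with variances $\theta^2/2$ and at most $\epsilon/2$. A test $T_N$ that depends only on the traceless part of $M$ is independent of $X$ under $\Q$. Hence, by Theorem \ref{thm:LR},
\[
 \limsup_N|\E_\p T_N-\E_\Q T_N|\le\E\Big|\frac{e^\Lambda}{\E e^\Lambda}-\frac{e^X}{\E e^X}\Big| .
\]
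The right side tends to zero with $\epsilon$. It remains to let $\epsilon=\epsilon_N\to0$ slowly enough. \qed

\section{Conclusion and Future Works}\label{sec:conclusion}

We have determined the limits of detection in the spiked GOE model without the assumption that the spike is independent of the noise. Spectral tests remain minimax at every level of dependence, but the optimal LSS changes, and the threshold rises by a factor of up to $16$. For smooth non-Gaussian noise, the Fisher information rescales the unrestricted threshold just as it rescales the BBP threshold.

Several questions are not settled here. For non-Gaussian noise we know neither the exact error below $16/F$ nor the threshold for finite $\kappa$. Our least favorable spikes are conditionally Gaussian, and the problem changes if the spike is required to be Boolean or sparse. It would also be natural to treat spikes of higher rank and sample covariance matrices.

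\appendix

\section{Computation of the threshold and the test statistic}\label{app:compute}

\begin{proof}[Proof of Lemma \ref{lem:kc}]
For $a\in\R$, let $\eta^a(\varphi)=\arg(a-e^{-\ii\varphi})\in(0,\pi)$. Up to a constant, $\cI(\eta)+\frac a2c_1(\eta)$ is the integral over $[0,\pi]$ of
\[
 \frac1\pi\big(\eta\,(a-\cos\varphi)\sin\varphi-\sin^2\varphi\,\log\sin\eta\big).
\]
For each $\varphi\in(0,\pi)$ this is strictly convex in $\eta$. It is minimal where $\cot\eta=(a-\cos\varphi)/\sin\varphi$, that is, at $\eta^a(\varphi)$. So $\eta^a$ is the unique minimizer of $\cI$ among profiles with the same $c_1$.

For $|a|\ge1$, expand $\log(1-e^{-\ii\varphi}/a)$. For $|a|\le1$, write $\eta^a=\pi-\varphi+\arg(1-ae^{\ii\varphi})$. This gives
\[
 \ell\,c_\ell(\eta^a)=\begin{cases}a^{-\ell}&\text{if }a\ge1,\\ 2-a^\ell&\text{if }|a|\le1,\\ 2-2(-1)^\ell+a^{-\ell}&\text{if }a\le-1 .\end{cases}
\]
In the three cases, $\theta=c_1$ equals $1/a$, $2-a$ and $4+1/a$, and it covers $(0,1]$, $[1,3]$ and $[3,4)$. The energy is infinite exactly when $a\le1$.

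Since $\sin\eta^a=\sin\varphi/|a-e^{-\ii\varphi}|$, we have
\[
 \cI(\eta^a)=-\frac{c_2}4+\frac12\log\theta+\frac12\int\log|a-e^{-\ii\varphi}|\,\dd\rho .
\]
The last integral is $a^2/4$ for $|a|\le1$, and $\log|a|+1/(4a^2)$ for $|a|\ge1$. Substitution gives \eqref{eq:kc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The values of $\cE_*$ for $\omega\le\pi^2$ and $\omega\ge16$ were explained in Sections \ref{sec:main} and \ref{sec:free}. For $b\in[0,2)$, define
\[
 \xi_b(t)=C_b\int_{\max(|t|,b)}^2\sqrt{\frac{y^2-b^2}{4-y^2}}\,\dd y\qquad(|t|\le2).
\]
Then $0\le\xi_b\le1$, and $\xi_b=1$ on $[-b,b]$. Let $\eta_b$ be its profile, with coefficients $c_\ell$, and let $\Omega(z)=\int\xi_b(t)(t-z)^{-1}\dd t=-\sum c_\ell w^\ell$. We have
\[
 \Omega'(z)=\int\frac{\xi_b'(t)}{t-z}\,\dd t=\pi C_b\Big(\sqrt{\frac{z^2-b^2}{z^2-4}}-1\Big).
\]
Indeed, the right side is analytic off $[-2,-b]\cup[b,2]$, vanishes at infinity, has only square-root singularities, and has boundary imaginary part $\pi\xi_b'$.

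The coefficient of $z^{-2}$ shows that $\int\xi_b=\frac\pi2(4-b^2)C_b$. This is continuous in $b$, equals $\pi$ at $b=0$, and lies in $[2b,4]$. So \eqref{eq:b} has a solution for every $\theta\in(\pi,4)$. Fix one.

We also have $\Omega'(z)=\sum\ell c_\ell w^\ell/\sqrt{z^2-4}$. Comparing real parts at $z=2\cos\varphi+\ii0$ gives
\begin{equation}\label{eq:EL}
 \sum_{\ell\ge1}\ell c_\ell\frac{\sin\ell\varphi}{\sin\varphi}=2\pi C_b\,\big(1-q(2\cos\varphi)\big)=2\pi C_b\,f_\omega'(2\cos\varphi).
\end{equation}
The series $\sum\ell c_\ell\sin\ell\varphi$ converges in $L^2$, since $\eta_b$ is Lipschitz and vanishes at $0$ and $\pi$. Let $\eta$ be any profile with $c_1(\eta)=\theta$, and let $\xi$ be the corresponding function on $[-2,2]$. By \eqref{eq:EL} and Parseval's identity,
\[
 \sum_\ell\ell\,c_\ell\,c_\ell(\eta)=2\pi C_b\Big(\theta-\int q\xi\Big)\ge2\pi C_bD_\omega,
\]
with equality for $\eta=\eta_b$. So $\cE(\eta_b)=2\pi C_bD_\omega$, and the Cauchy--Schwarz inequality gives $\cE(\eta)\ge\cE(\eta_b)$. The minimizer is unique by strict convexity, so $b$ is unique. Since $\eta_b\ne\theta\sin\varphi$, the minimum exceeds $\omega$.

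The function $f_\omega$ is odd, and it has a bounded continuous derivative. The Gaussian Poincar\'e inequality extends the central limit theorem in (W2) to $\Tr f_\omega(H)$, which has mean zero by symmetry. By \eqref{eq:EL}, $\tau_\ell(f_\omega)=c_\ell/(2\pi C_b)$. So the limiting variance is $2D_\omega^2/\cE_*$. The same formula holds for $\omega\le\pi^2$, where the statistic is $\Tr H\sim\mathcal N(0,2)$. By \eqref{eq:det}, the worst-case error of Algorithm \ref{alg} is at most
\[
 \Pr\big(\Tr f_\omega(H)>D_\omega/2\big)+\Pr\big(\Tr f_\omega(H)\le-D_\omega/2\big)\to\erfc\big(\sqrt{\cE_*}/4\big).
\]
Theorem \ref{thm:main} gives the matching lower bound.
\end{proof}

\section{Proof of Theorem \ref{thm:trans}}\label{app:trans}

Let $W=\sqrt NH$, $A=\cS(H)$ and $\vartheta=\theta\sqrt F$. Define matrices with zero diagonal by $B_{ij}=h'(W_{ij})-F$ and $B'_{ij}=h''(W_{ij})$. Their entries are bounded, independent up to symmetry, and centered, because $\int h'g=F$ and $h''$ is odd. Thus
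\[
 \|B\|,\ \|B'\|=O_P(\sqrt N),\qquad \ip{\mathbf 1}{B\mathbf 1}=O_P(N),
\]
where $\mathbf 1$ is the all-ones vector.

\subsection{Detection above the threshold}

Let $\vartheta>4$, and choose $\gamma\in(0,1)$ with $\vartheta(1-\gamma)>4+2\gamma$. Reject $\bH_0$ if $\cS(M)$ has an eigenvalue above $2+\gamma$, or if a principal submatrix $M_I$ with $|I|\le N^{2/3}$ has an eigenvalue above $\theta\gamma/2$.

We first show that $\max_I\|H_I\|=o_P(1)$. With probability tending to one, all $|W_{ij}|$ are at most $N^{1/20}$, and truncating at this level keeps the entries centered. For the truncated matrix and a fixed unit vector $\bv$, Hoeffding's inequality bounds the probability that $|\ip{\bv}{H\bv}|>t$ by $2\exp(-ct^2N^{9/10})$. Now take a union bound over the $\exp(CN^{2/3}\log N)$ choices of $I$ and of a point in a $\frac14$-net of its sphere. Together with (W1), this shows that the Type-I error tends to zero.

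Under $\bH_1$, let $I=\{i:|x_i|>N^{-1/3}\}$, so that $|I|\le N^{2/3}$. Let $\bv$ be $\bx$ with the coordinates in $I$ set to zero. If $\|\bv\|^2<1-\gamma$, then $M_I$ has an eigenvalue of at least $\theta\gamma-\|H_I\|$. Otherwise, Taylor expansion of $h$ gives
\[
 \ip{\bv}{\cS(M)\bv}=\ip{\bv}{A\bv}+\vartheta\Big(\|\bv\|^4-\sum_iv_i^4\Big)+\frac\theta{\sqrt F}\ip{\bv\circ\bv}{B(\bv\circ\bv)}+O\Big(\sqrt N\big(\textstyle\sum_i|v_i|^3\big)^2\Big).
\]
Both $\sum v_i^4$ and $(\sum|v_i|^3)^2$ are at most $N^{-2/3}$. So $\cS(M)$ has an eigenvalue of at least $-2+\vartheta(1-\gamma)-o_P(1)$. All the error bounds depend only on $H$, so the Type-II error tends to zero uniformly. This proves (i).

\subsection{Decomposition of the likelihood ratio}

Let $\vartheta<4$. By Lemma \ref{lem:approx} there is a polynomial $P$ admissible for $\vartheta$. Define $\wt P$, $\delta$, $\Xi$ and $A'=A+\vartheta\bx\bx^T$ as in Section \ref{sec:limit}, with $\vartheta$ in place of $\theta$.

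Under $\p$, let $\bx\sim k_P(\cdot\,|\,A)$ and $M=H+\theta\bx\bx^T$. Under $\Q$, let $M$ have the law of the noise and let $\bx\sim k_{\wt P}(\cdot\,|\,\cS(M))$. If $p$ is the density of the noise matrix, then
\[
 \log\frac{\dd\p}{\dd\Q}=\Xi(A,\bx)+\Delta_1+\Delta_2,
\]
where
\[
 \Delta_1=\log\frac{p(H)}{p(M)}-\frac{N\vartheta}2\ip{\bx}{A\bx}-\frac{N\vartheta^2}4,\qquad
 \Delta_2=\log\frac{k_{\wt P}(\bx\,|\,A')}{k_{\wt P}(\bx\,|\,\cS(M))}.
\]
Lemma \ref{lem:tight} gives $\Xi=O_P(1)$ under $\p$. We show below that $\Delta_1$ and $\Delta_2$ are also $O_P(1)$ under $\p$. Then $\p$ is contiguous to $\Q$, and (ii) follows exactly as Theorem \ref{thm:threshold}(ii) did.

From now on we work under $\p$, on the event $\|A\|\le2+\delta$. Write $\bx=Z/\|Z\|$, where, given $H$, the vector $Z$ is Gaussian with covariance $\Sigma=P(A)^{-1}$. Then $\|Z\|^2/N\to1$ in probability. For fixed integers $a\ge0$, let $\bx^a=A^a\bx$, $Z^a=A^aZ$ and $\by^a=\bx\circ\bx^a$. The coordinates of $Z^a$ are conditionally Gaussian with bounded variances. Hence
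\begin{equation}\label{eq:mom}
 \sum_i|x_i^{a_1}\cdots x_i^{a_r}|=O_P(N^{1-r/2}),\qquad \|\bx\|_\infty^2=O_P(N^{-1}\log N),
\end{equation}
where the superscripts in the first sum are labels and not powers.

\subsection{Two estimates}

Bounds like the following appear in \cite{ORS}. We include a proof.

\begin{lem}\label{lem:var}
If $u$ is smooth with compact support, then $\Var u(A)_{11}\le C/N$.
\end{lem}

\begin{proof}
By Fourier inversion, it suffices to bound the variance of $(e^{\ii tA})_{11}$ by $C(1+t)^6/N$ for $t>0$. Let $U(s)=e^{\ii sA}$. Let $U^{jk}(s)$ be the same matrix after the entry $\alpha=A_{jk}=A_{kj}$ is set to zero, so that $\|U(s)-U^{jk}(s)\|\le s|\alpha|$. Duhamel's formula and the Efron--Stein inequality bound the variance by
\[
 Ct\int_0^t\sum_{j\ne k}\E\big[\alpha^2\,|U(s)_{1j}|^2\,|U^{jk}(t-s)_{k1}|^2\big]\,\dd s .
\]
Replace $U$ by $U^{jk}$, use that $\alpha$ is independent of $U^{jk}$, and then replace $U^{jk}$ by $U$ again. The expectation is at most
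\[
 \frac CN\,\E\big[(|U(s)_{1j}|^2+t^2\alpha^2)(|U(t-s)_{k1}|^2+t^2\alpha^2)\big]+\frac{Ct^2}{N^2}\,\E\big[|U(t-s)_{k1}|^2+t^2\alpha^2\big].
\]
Now sum over $j$ and $k$. The matrix $U$ is unitary, $\E\alpha^4\le C/N^2$, and $\E\max_j\sum_kA_{jk}^2\le C$ because each of these row sums has variance $O(1/N)$. So the sum is at most $C(1+t)^4/N$.
\end{proof}

\begin{lem}\label{lem:B}
For fixed $a$ and $b$,
\[
 \ip{\by^a}{B\by^b}=O_P(N^{-1}),\qquad \sum_ix_i^2\,(B\by^a)_i^2=O_P(N^{-1}).
\]
\end{lem}

\begin{proof}
Let $V^a=Z\circ Z^a=\|Z\|^2\by^a$, and let $\E_H$ denote expectation given $H$. Each $(BV^a)_i$ is a quadratic polynomial in $Z$, so its fourth moment is comparable to the square of its second moment. By Cauchy--Schwarz,
\begin{equation}\label{eq:hyper}
 \E_H\|Z^b\circ BV^a\|^2\le C\,\E_H\|BV^a\|^2\le CN\|B\|^2=O_P(N^2).
\end{equation}
Taking $b=0$ and dividing by $\|Z\|^6$ proves the second claim.

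For the first claim we need $\Theta=\ip{V^a}{BV^b}$ to be $O_P(N)$. Its gradient in $Z$ is $Z^a\circ BV^b+A^a(Z\circ BV^b)$ plus the same terms with $a$ and $b$ exchanged. So the Gaussian Poincar\'e inequality and \eqref{eq:hyper} give $\Var(\Theta\,|\,H)=O_P(N^2)$.

Let $d^a$ be the vector of diagonal entries of $A^a\Sigma$. By Wick's formula,
\[
 \E_H\Theta=\ip{d^a}{Bd^b}+\sum_{i,j}B_{ij}\big(\Sigma_{ij}(A^{a+b}\Sigma)_{ij}+(A^a\Sigma)_{ij}(A^b\Sigma)_{ij}\big).
\]
The sum is $O(N)$ by Cauchy--Schwarz, since the entries of $B$ are bounded. By Lemma \ref{lem:var} and exchangeability of the indices, $d^a=\alpha_a\mathbf 1+e^a$ with $\alpha_a$ bounded and $\|e^a\|=O_P(1)$. Therefore
\[
 \ip{d^a}{Bd^b}=\alpha_a\alpha_b\ip{\mathbf 1}{B\mathbf 1}+O_P(\sqrt N\,\|B\|)=O_P(N).\qedhere
\]
\end{proof}

\subsection{Bounds on $\Delta_1$ and $\Delta_2$}

Put $\epsilon_{ij}=\theta\sqrt Nx_ix_j$. For $i<j$, with $h$ and its derivatives evaluated at $W_{ij}$,
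\[
 \log\frac{g(W_{ij})}{g(W_{ij}+\epsilon_{ij})}=h\,\epsilon_{ij}+\tfrac12h'\epsilon_{ij}^2+\tfrac16h''\epsilon_{ij}^3+O(\epsilon_{ij}^4).
\]
Sum over $i<j$. The first term gives exactly $\frac{N\vartheta}2\ip{\bx}{A\bx}$. The second gives
\[
 \frac{N\vartheta^2}4\Big(1-\sum_ix_i^4\Big)+\frac{N\theta^2}4\ip{\by^0}{B\by^0}=\frac{N\vartheta^2}4+O_P(1),
\]
by \eqref{eq:mom} and Lemma \ref{lem:B}. The third is at most $CN^{3/2}\|B'\|\sum x_i^6=O_P(1)$, and the fourth is at most $CN^2(\sum x_i^4)^2=O_P(1)$. The diagonal entries contribute
\[
 \theta\sqrt N\sum_ih_d(W_{ii})\,x_i^2+O\Big(N\sum_ix_i^4\Big).
\]
This is $O_P(1)$, because $\bx$ is independent of the diagonal of $W$ and the variables $h_d(W_{ii})$ are centered. Hence $\Delta_1=O_P(1)$.

For $\Delta_2$, write $\cS(M)=A'+R$ and $R=R_1+R_2$. Here $(R_1)_{ij}=\frac\theta{\sqrt F}x_iB_{ij}x_j$, and Taylor expansion of $h$ gives
\[
 (R_2)_{ij}=\frac{\theta^2\sqrt N}{2\sqrt F}\,x_i^2B'_{ij}x_j^2+O(N|x_ix_j|^3)\quad(i\ne j),\qquad (R_2)_{ii}=-\vartheta x_i^2 .
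\]
By \eqref{eq:mom},
\[
 \|R_1\|_F\le C,\qquad \|R_1\|\le C\|\bx\|_\infty^2\|B\|=o_P(1),\qquad \|R_2\|_F=O_P(N^{-1/2}).
\]
So, by Lemma \ref{lem:tight}, the spectra of $A'$ and $\cS(M)$ lie in $J$ with probability tending to one. We claim that
\begin{equation}\label{eq:R}
 \ip{\bx^a}{R\bx^b}=O_P(N^{-1}),\qquad\|R\bx^a\|^2=O_P(N^{-1}).
\end{equation}
For $R_1$, this is Lemma \ref{lem:B}. For $R_2$, the second bound follows from its Frobenius norm. The first follows from \eqref{eq:mom}: the three parts of $R_2$ contribute $O_P(\sqrt N\|B'\|N^{-2})$, $O_P(N\cdot N^{-2})$ and $O_P(N^{-1})$.

Each vector $(A')^a\bx$ is a combination of $\bx^0,\dots,\bx^a$ with bounded coefficients. Expand the polynomial $\wt P(A'+R)$ in $R$. Terms with one factor $R$ are controlled by the first bound in \eqref{eq:R}, and terms with more by the second. Thus
\[
 \ip{\bx}{\wt P(\cS(M))\bx}-\ip{\bx}{\wt P(A')\bx}=O_P(N^{-1}).
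\]
Both quadratic forms are bounded below, so they contribute $O_P(1)$ to $\Delta_2$.

It remains to compare the determinants. Let $u=\log\wt P$. Since $u'$ is Lipschitz, the map $X\mapsto u'(X)$ is Lipschitz in the Frobenius norm. Therefore
\[
 \Tr u(\cS(M))-\Tr u(A')=\int_0^1\Tr\big[u'(A'+tR)R\big]\dd t=\Tr[u'(A)R]+O_P(1).
\]
We have $|\Tr[u'(A)R_2]|\le C\sqrt N\|R_2\|_F=O_P(1)$. Moreover, $\Tr[u'(A)R_1]$ is a constant multiple of $\ip{Z}{KZ}/\|Z\|^2$, where $K=u'(A)\circ B$ satisfies $\|K\|_F^2\le CN$. Since $\E_H\ip{Z}{KZ}^2\le CN\|K\|_F^2$, this term is also $O_P(1)$. Hence $\Delta_2=O_P(1)$, and Theorem \ref{thm:trans} is proved. \qed

\end{document}
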